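\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Zilber--Pink and degenerate reduction]{A short proof of Dogra's
Zilber--Pink theorem for curves with highly degenerate reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dogra says that the linearly dependent $n$-tuples of points on a
curve are not Zariski dense if the curve has sufficiently degenerate stable
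reduction. We give a short proof which invokes neither Coleman integration nor
the Ax--Schanuel theorem. Using Abel's trace argument, we show that the
dependent tuples outside a proper subvariety are all rational over one $p$-adic
field. Over such a field, a computation with derivations suffices.
\end{abstract}
\maketitle

Fix a connected smooth projective complex curve $X$ of genus $g$, with Jacobian
$J$, and a point $b\in X(\C)$. Write $\iota(x)=[x-b]\in J$. Call a tuple
$(x_1,\dots,x_n)\in X^n(\C)$ \emph{dependent} if
\begin{equation}\label{eq:rel}
m_1\iota(x_1)+\dots+m_n\iota(x_n)=0
\end{equation}
for some nonzero $m\in\Z^n$, and let $X^n(\C)_{\rk<n}$ be the set of dependent
tuples. Each relation \eqref{eq:rel} defines a subgroup of codimension $g$ in
$J^n$, so the Zilber--Pink conjecture predicts the following.

\begin{conjecture}\label{conj}
If $0<n<g$, then $X^n(\C)_{\rk<n}$ is not Zariski dense in $X^n$.
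\end{conjecture}

The case $n=1$ is the Manin--Mumford conjecture, proved by Raynaud. Habegger and
Pila \cite{HP} proved Zilber--Pink for curves in abelian varieties over
$\overline\Q$, and Dogra and Saha \cite{DS} have results on unramified points in
higher dimension. OpenAI \cite{OAI} has recently announced a proof for all
subvarieties of abelian varieties over $\overline\Q$. Together with the
reduction of Barroero and Dill \cite{BD}, that statement implies Conjecture
\ref{conj}. Its proof uses Ax's theorem, a generalised Vojta inequality,
arithmetic bigness and the product theorem. None of these results is used below.

\subsection{Statement of results}
Let $X/\overline\Z_p$ be a stable curve of genus $g$ whose generic fibre is
smooth. We regard the generic fibre as a complex curve through an isomorphism
$\overline\Q_p\simeq\C$. Let $\Gamma$ be the dual graph of the special fibre.
For a vertex $v$, let $X_v$ be the corresponding component and $g(v)$ its
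geometric genus. For $S\subset V(\Gamma)$, let $E(S)$ be the set of edges
meeting $S$; a loop counts once. We prove the main theorem of \cite{Dog24}.

\begin{theorem}\label{thm:main}
Let $n\ge1$, and suppose that
\begin{equation}\label{eq:hyp}
g-\#E(S)-2\sum_{v\in S}g(v)\ \ge\ n
\qquad\text{for all $S\subset V(\Gamma)$ with $\#S\le n$.}
\end{equation}
Then, for every base point $b$, the set $X^n(\C)_{\rk<n}$ is not Zariski dense
in $X^n$.
\end{theorem}

The idea is as follows. On an affinoid containing $x_1,\dots,x_n$, condition
\eqref{eq:hyp} provides $n$ regular differentials with analytic primitives
$F_1,\dots,F_n$, defined over a fixed $p$-adic field $K$. A relation
\eqref{eq:rel} forces
\[
m_1F_j(x_1)+\dots+m_nF_j(x_n)\in K\qquad(j=1,\dots,n).
\]
So the tuple solves $n$ analytic equations over $K$ in $n$ unknowns, and this
bounds its degree over $K$. The theorem is thereby reduced to its analogue over
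a $p$-adic field, where the set of points is compact. Beyond textbook facts, the
only input is Coleman's computation of a Betti number (Theorem \ref{thm:col}),
on which \cite{Dog24} also relies.

\subsection{The arguments of Katz--Rabinoff--Zureick-Brown and Dogra}
Katz, Rabinoff and Zureick-Brown \cite{KRZB} introduced the use of degenerate
reduction to find differentials that are exact on large pieces of $X$, in order
to bound torsion packets. Dogra \cite{Dog24} applies this to tuples. He takes a
space $W$ of such differentials with $\dim W\ge n$, considers the locus where
the matrix of their abelian integrals has rank less than $n$, and applies the
Ax--Schanuel theorem for $J^n$.

Two steps in the arXiv version of \cite{Dog24}, the version we consulted, need
further argument. First, the rank condition has codimension $\dim W-n+1$, rather
than the value used there; when $\dim W=n$ it is a single equation. Second, on
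an annulus the abelian integral of an exact form need not be rigid analytic,
because it may contain a multiple of the valuation of the coordinate
\cite[\S7]{Sto}, \cite[\S3]{KRZB}. Neither issue arises here. We use the exact
forms only to bound a degree, for which $n$ of them are enough, and we never
compare their primitives with abelian integrals.

Our steps have the following sources. Proposition \ref{prop:local} is
essentially \cite[Proposition 1]{Dog22}, and we keep its reduction to a
transcendence statement. That statement, Lemma \ref{lem:ax}, is a special case
of Ax's theorem \cite{Ax72}, which we prove directly by the method of
\cite{Ax71}. Lemma \ref{lem:exact} is the count made in \cite{KRZB,Dog24}. Lemma
\ref{lem:abel} adapts the classical trace proof of Abel's theorem. Lemma
\ref{lem:fibre} is a variant of a theorem of Lipshitz \cite{Lip}, which we prove
by the preparation argument of Denef and van den Dries \cite{DD}. In good
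reduction, and by other methods, the field of definition of unlikely
intersections is controlled in work of Coleman \cite{Col87} and of Dogra and
Pandit \cite{DP}.

\section{The proof for points over a $p$-adic field}

In this section the reduction type is arbitrary.

\begin{proposition}\label{prop:local}
Let $X$ and $b$ be defined over a finite extension $L$ of $\Q_p$, and let
$g\ge2n$. Then the dependent tuples in $X^n(L)$ are not Zariski dense in $X^n$.
\end{proposition}

\subsection{A computation with derivations}
Choose a basis $\omega_1,\dots,\omega_g$ of $H^0(X,\Omega^1)$ and a nonconstant
$z\in L(X)$, and write $\omega_j=h_j\,dz$. Let $z_i,h_{ij}\in\C_p(X^n)$ be the
pullbacks of $z,h_j$ under the $i$th projection.

\begin{lemma}\label{lem:ax}
Let $\cK$ be a field containing $\C_p(X^n)$, and $\Delta$ a set of derivations
of $\cK$ with common kernel $\C_p$. Suppose that $\ell_{ij}\in\cK$ satisfy
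$\delta\ell_{ij}=h_{ij}\,\delta z_i$ for all $\delta\in\Delta$. If $g\ge2n$,
then the $n\times g$ matrix $(\ell_{ij})$ has rank $n$.
\end{lemma}

\begin{proof}
We first show that the $\cK$-linear map
\[
\theta\colon\Der_{\C_p}(\cK)\to\cK^{ng},\qquad
\theta_{ij}(\partial)=\partial\ell_{ij}-h_{ij}\,\partial z_i,
\]
is surjective. Let $\delta\in\Delta$. We have $\theta(\delta)=0$, and
$\delta h_{ij}\,\partial z_i=\partial h_{ij}\,\delta z_i$ because $h_{ij}$ is
algebraic over $\C_p(z_i)$. Hence
$\delta(\theta(\partial))=\theta([\delta,\partial])$, and the image of $\theta$
is stable under $\delta$. If $w$ belongs to the reduced echelon basis of the
image, then $\delta w$ vanishes in every pivot position, so $\delta w=0$. Thus
the image has a basis in $\C_p^{ng}$.

If $\theta$ is not surjective, it follows that $\sum c_{ij}\theta_{ij}=0$ for
some $c_{ij}\in\C_p$, not all zero. This says that $d\ell=\eta$ in
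$\Omega_{\cK/\C_p}$, where $\ell=\sum c_{ij}\ell_{ij}$ and
$\eta=\sum c_{ij}h_{ij}\,dz_i$ is a nonzero regular form on $X^n$. Every
derivation over $\C_p(X^n)$ kills $\ell$, so $\ell$ is algebraic over
$\C_p(X^n)$. Its normalised trace is a rational function $u$ on $X^n$ with
$du=\eta$. As $du$ has no poles, neither has $u$. So $u$ is constant and
$\eta=0$, a contradiction.

Now suppose that $\sum_i\mu_i\ell_{ij}=0$ for all $j$, with $\mu_i\in\cK$ and,
say, $\mu_1=1$. Differentiating gives
\[
\sum_{i=1}^n\mu_i\,\theta_{ij}(\partial)
=-\sum_{i=2}^n(\partial\mu_i)\,\ell_{ij}
 -\sum_{i=1}^n(\mu_i\,\partial z_i)\,h_{ij}\qquad(j=1,\dots,g).
\]
As $\partial$ varies, the left side runs through all of $\cK^g$, while the right
side stays in the span of $2n-1$ vectors. Hence $g<2n$.
\end{proof}

\subsection{Conclusion of proof}
The logarithm of the compact $p$-adic Lie group $J(L)$ is a locally analytic
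homomorphism $(\log_1,\dots,\log_g)\colon J(L)\to L^g$ with
$d(\log_j\circ\iota)=\omega_j$ \cite[III, \S7.6]{Bou}. Cover the compact set
$X(L)$ by finitely many closed discs, each lying in an affine open subset of
$X$, on which the $\log_j\circ\iota$ are given by convergent power series
$\lambda_j$.

Let $B$ be a product of $n$ of these discs. At a dependent tuple in $B(L)$, the
$n\times n$ minors of $(\lambda_j(x_i))$ vanish. Their zero locus in the
affinoid $B_{\C_p}$ has finitely many irreducible components, so it suffices to
show that no component $Y$ is Zariski dense in $X^n_{\C_p}$. Give $Y$ its
reduced structure. Completing at a smooth point embeds the domain $\cO(Y)$ in
$\C_p[[t_1,\dots,t_d]]$; let $\cK$ be the fraction field of this ring. If $Y$
were Zariski dense, $\C_p(X^n)$ would embed in $\cK$. The images $\ell_{ij}$ of
the $\lambda_j(x_i)$ would then contradict Lemma \ref{lem:ax}, with
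$\Delta=\{\partial/\partial t_1,\dots,\partial/\partial t_d\}$. This proves
Proposition \ref{prop:local}.\qed

\section{Bounding the field of definition}

From now on $X$ is as in Theorem \ref{thm:main}. For $S=V(\Gamma)$, the left
side of \eqref{eq:hyp} equals $1-\#V(\Gamma)-\sum_v g(v)\le0$, so
$\#V(\Gamma)>n$. Take any set $S$ of $n$ vertices. A spanning tree rooted
outside $S$ shows that $\#E(S)\ge n$, and so \eqref{eq:hyp} gives
\begin{equation}\label{eq:2n}
g\ge2n.
\end{equation}

Choose a finite extension $K/\Q_p$ over which $b$, the stable model, and the
components, nodes and branches of its special fibre are defined. The points
reducing to a node $e$ form an open annulus $]e[$, with a coordinate $z_e$ over
$K$. In each $]e[$ fix $n+1$ disjoint subannuli $\{\rho<|z_e|<\rho'\}$, bounded
away from both ends, and enlarge $K$ so that their radii lie in $|K^\times|$.

A \emph{cut} is a choice of one of these subannuli for each edge. Its complement
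in $X^{\an}$ is a disjoint union of $K$-affinoids $U_v$, one for each vertex,
where $U_v$ consists of the points reducing to $X_v$ minus the nodes, together
with the adjacent ends of the annuli. Put $U_S=\bigsqcup_{v\in S}U_v$. Any $n$
points avoid some cut. Therefore \emph{the finitely many affinoids $U_S^n$, taken
over all cuts and all $S$ with $\#S\le n$, cover $X^n(\overline K)$.}

\subsection{Exact differentials}
The residue of a differential on an annulus is the coefficient of $dz/z$ in its
Laurent expansion. We quote the following from \cite[Propositions 4.3 and
4.4]{Col89}; see also \cite[Theorem 2.24]{KRZB}.

\begin{theorem}[Coleman]\label{thm:col}
Consider a semistable model, with singular special fibre, of a smooth projective
curve over $\C_p$. Let $Y$ be a smooth component of the special fibre, of genus
$\gamma$, and $]Y[$ the rigid space of points reducing to $Y$. The classes in
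$\Omega^1(]Y[)/d\cO(]Y[)$ with residue zero on the annulus over each node lying
on $Y$ form a space of dimension $2\gamma$.
\end{theorem}

\begin{lemma}\label{lem:exact}
Fix a cut and a set $S$ of at most $n$ vertices. There are linearly independent
$\omega_1,\dots,\omega_n\in H^0(X_K,\Omega^1)$ and functions
$F_1,\dots,F_n\in\cO(U_S)$ with $dF_j=\omega_j$ and $|F_j|\le1$.
\end{lemma}

\begin{proof}
Work first over $\C_p$. Blow up each node so as to insert a line corresponding
to a circle inside the cut. The strict transform $Y_v$ of $X_v$ is smooth of
genus $g(v)$, and $]Y_v[$ contains $U_v$. On the $g$-dimensional space of regular
differentials, impose the $\#E(S)$ conditions that the residue on $]e[$ vanishes
for $e\in E(S)$. By Theorem \ref{thm:col}, at most $2g(v)$ further linear
conditions give exactness on $]Y_v[$, for each $v\in S$. By \eqref{eq:hyp}, the
space $W$ of regular differentials exact on $U_{S,\C_p}$ has dimension at least
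$n$.

To descend to $K$, write an element of $W$ as $dF=\sum\alpha_k\eta_k$, with
$\eta_k\in H^0(X_K,\Omega^1)$ and with $\alpha_k\in\C_p$ linearly independent
over $K$. Apply continuous $K$-linear forms $\C_p\to K$ dual to the $\alpha_k$
to $F\in\cO(U_S)\widehat\otimes_K\C_p$. This gives a primitive of each $\eta_k$
in $\cO(U_S)$. So $W$ is spanned by forms over $K$ with primitives over $K$.
Choose $n$ independent ones and rescale.
\end{proof}

\subsection{Abel's argument}

\begin{lemma}\label{lem:abel}
Let $F\in\cO(U_S)$ be a primitive of some $\omega\in H^0(X_K,\Omega^1)$. If
$x_1,\dots,x_n\in U_S(\overline K)$ satisfy \eqref{eq:rel}, then
$\sum m_iF(x_i)\in K$.
\end{lemma}

\begin{proof}
Let $K'/K$ be a finite Galois extension over which the $x_i$ are rational, with
residue field $k'$, and let $\sigma\in\Gal(K'/K)$. We must show that
$\sum m_i(F(x_i)-F(\sigma x_i))=0$. Since $b$ is rational over $K$, the divisor
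$D=\sum m_i(x_i-\sigma x_i)$ is the divisor of some $f\in K'(X)$. We may assume
that $D\ne0$.

Let $\mathcal X$ be the minimal regular model over $\cO_{K'}$, obtained by
resolving the nodes of the stable model into chains of lines. Each $x_i$ reduces
to a smooth point of the special fibre, on a component $C_i$. The set of points
reducing to $C_i$ minus the nodes is either the corresponding set for some
$X_v$, or a circle $|z_e|=\text{const}$. In both cases it is Galois stable and
contained in $U_S$. In particular $\sigma x_i$ also reduces to $C_i$, so the
closure $\overline D$ of $D$ has degree zero on every component. The same is
then true of the vertical part of the divisor of $f$ on $\mathcal X$. That part
is therefore a multiple of the special fibre \cite[Theorem 9.1.23]{Liu}, which
is reduced. After scaling, $f$ is a unit away from the support of $\overline D$.

It follows that $f$ takes a value in $k'^\times$ at each node, and a constant
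value in $k'^\times$ on each component other than the $C_i$. Every point outside
$U_S$ reduces to a node or to such a component. Hence $f^{-1}(P)\subset U_S$,
where $P$ is obtained from $\PP^1$ by removing the residue discs of the points
of $k'^\times$. Note that $P$ is a connected affinoid containing $0$ and
$\infty$.

The trace of $F$ along the finite flat map $f\colon f^{-1}(P)\to P$ is the
analytic function
\[
G(t)=\sum_{f(y)=t}F(y)
\]
on $P$, the points being counted with multiplicity. Its differential is
$\Tr_f\omega$, which is a regular differential on all of $\PP^1$ and so is zero.
Thus $G$ is constant, and
$\sum m_i(F(x_i)-F(\sigma x_i))=G(0)-G(\infty)=0$.
\end{proof}

\subsection{Isolated points in fibres}
The next lemma bounds the degrees of the isolated solutions in a family of
analytic equations. Let $s=(s_1,\dots,s_r)$ and $y=(y_1,\dots,y_N)$ be
variables, and let $\pi$ be a uniformiser of $K$.

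\begin{lemma}\label{lem:fibre}
Let $M$ be a finitely generated module over the Tate algebra
$K\langle s,y\rangle$. For $a\in\cO_K^r$ put $M_a=M/(s-a)M$. The
$K\langle y\rangle$-submodules of $M_a$ of finite dimension over $K$ have
dimension bounded independently of $a$.
\end{lemma}

\begin{proof}
We use induction on $N$, for all $r$ and $M$; the case $N=0$ is clear. Let
$N\ge1$. We are free to divide the parameters $a$ into finitely many classes and
treat each class separately.

Fix $q$ generators of $M$, and choose a maximal subset of them that is
$K\langle y\rangle$-linearly independent in $M_a$. We may assume that this
subset does not depend on $a$. It spans a free submodule of $M_a$, which meets
every finite-dimensional submodule trivially. Dividing $M$ by its span, we may
therefore assume that $M_a$ is torsion. Then some $q\times q$ minor $f$ of a
presentation matrix of $M$ has $f(a,y)\ne0$, and $fM=0$ by Cramer's rule. Again
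we may assume that $f$ does not depend on $a$.

Scale so that $f=\sum_\nu c_\nu(s)y^\nu$ with $c_\nu\in\cO_K\langle s\rangle$.
Let $\mathfrak c$ be the ideal generated by the $c_\nu$ in this Noetherian ring.
By the Artin--Rees lemma, $c_\nu\to0$ in the $\pi$-adic topology of
$\mathfrak c$. Choose a finite set $I$ such that the $c_\nu$ with $\nu\in I$
generate $\mathfrak c$ and all the others lie in $\pi\mathfrak c$. Expressing
the latter in terms of the former gives
\[
f=\sum_{\nu\in I}c_\nu(s)\,(y^\nu+\pi f_\nu),\qquad
f_\nu\in\cO_K\langle s,y\rangle .
\]
Write the nonzero vector $(c_\nu(a))_{\nu\in I}$ as $\lambda(u+\pi a')$, where
$\lambda\in K^\times$, $a'\in\cO_K^I$, and $u$ lies in a fixed finite set of
representatives of the nonzero vectors modulo $\pi$. We may assume that $u$ does
not depend on $a$. With new variables $s'=(s'_\nu)_{\nu\in I}$, put
\[
\tilde f=\sum_{\nu\in I}(u_\nu+\pi s'_\nu)(y^\nu+\pi f_\nu),\qquad
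\tilde M=M\otimes_{K\langle s,y\rangle}K\langle s,s',y\rangle/(\tilde f).
\]
As $\tilde f(a,a',y)=\lambda^{-1}f(a,y)$ kills $M_a$, we have
$\tilde M_{(a,a')}=M_a$. Modulo $\pi$, the series $\tilde f$ is a nonzero
polynomial in $y$ alone. A substitution $y_i\mapsto y_i+y_N^{k_i}$ $(i<N)$ makes
this polynomial monic in $y_N$, up to a scalar. By Weierstrass division
\cite[\S5.2]{BGR}, $\tilde M$ is then finitely generated over
$K\langle s,s',y_1,\dots,y_{N-1}\rangle$, and the induction hypothesis applies.
\end{proof}

\subsection{Completion of proof}
We prove Theorem \ref{thm:main} by induction on $n$, identifying $\C$ with
$\overline K$. Condition \eqref{eq:hyp} for $n$ implies the same condition for
$n-1$. So the tuples satisfying a relation \eqref{eq:rel} in which some $m_i$ is
zero are not Zariski dense; for $n=1$ there are none. It remains to treat the
tuples $x$ in a single affinoid $U_S^n$ that satisfy \eqref{eq:rel} with every
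$m_i\ne0$.

Take $\omega_j$ and $F_j$ from Lemma \ref{lem:exact}. As the $\omega_j$ are
linearly independent, the condition $\det(\omega_j(x_i))=0$ defines a proper
Zariski closed subset $Z\subset X^n$. We may assume that $x\notin Z$. Write
$A=\cO(U_S^n)$ as a quotient of some $K\langle y\rangle$, let $F_{ij}\in A$ be
the pullback of $F_j$ under the $i$th projection, and put
\[
M=A\langle s_1,\dots,s_{2n}\rangle\Big/
\Big(\sum_{i=1}^n s_iF_{ij}-s_{n+j}\ :\ j=1,\dots,n\Big).
\]
By Lemma \ref{lem:abel}, the numbers $c_j=\sum_im_iF_j(x_i)$ lie in $\cO_K$. For
$a=(m,c)$, the ring $M_a$ is the affinoid algebra of the locus in $U_S^n$ defined
by
\[
\sum_{i=1}^n m_iF_{ij}=c_j\qquad(j=1,\dots,n).
\]
This locus contains $x$. In local coordinates, the Jacobian determinant of the
equations at $x$ is $m_1\cdots m_n\det(\omega_j(x_i))\ne0$. So $x$ is a reduced
isolated point, and its residue field $K(x)$ is a direct factor of $M_a$. By
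Lemma \ref{lem:fibre}, $[K(x):K]$ is bounded independently of $x$ and $m$.

The field $K$ has only finitely many extensions of each degree, so all these
tuples lie in $X^n(L)$ for one finite extension $L/K$. By \eqref{eq:2n} and
Proposition \ref{prop:local}, they are not Zariski dense.\qed

\begin{remark}
The proof needs only \eqref{eq:2n} and the conclusion of Lemma \ref{lem:exact},
and these hold more widely. The residues of a differential at the ends of
$]Y_v[$ sum to zero \cite[Proposition 4.3]{Col89}. Since $\Gamma$ is connected,
these relations for $v\in S$ are independent when $S\ne V(\Gamma)$, which saves
$\#S$ conditions in Lemma \ref{lem:exact}. So it is enough to assume that
$g\ge2n$, that $\#V(\Gamma)>n$, and that $\#E(S)+2\sum_{v\in S}g(v)\le g$
whenever $\#S=n$. For example, if $\Gamma$ is trivalent and all components are
rational, then Conjecture \ref{conj} holds for $n\le g/3$.
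\end{remark}

\end{document}
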